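\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dist}{dist}

\title[Blow-analytic Maps]{Inverse and Implicit Function Theorems for Blow-analytic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\RR^n,0)\to(\RR^n,0)$ be a homeomorphism that is made analytic by finitely many blowings-up with smooth centers, and suppose that $f\inv$ is Lipschitz. We prove that $f$ is Lipschitz and that $f\inv$ is also made analytic by finitely many such blowings-up. These blowings-up are global, not merely local. Fukui, Kurdyka and Parusi\'nski proved this for semialgebraic $f$ and conjectured it in general.

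The result is a case of an implicit function theorem for blow-analytic equations, which we also prove over compact manifolds. The main step is to approximate the solution to arbitrary order, by induction on the dimension and an argument with valuations.
\end{abstract}

\maketitle

\section{Introduction.}

By a \emph{tower} over a real analytic manifold $X$ we mean a finite composition $\sigma:X'\to X$ of blowings-up whose centers are closed, nonsingular and nowhere dense. A map $f$ defined on $X$ is \emph{blow-analytic} if $f\circ\sigma$ is analytic for some tower $\sigma$, and a germ is blow-analytic if one of its representatives is. We work near compact sets, so allowing locally finite compositions would change nothing. For a homeomorphism the term includes no condition on the inverse.

Our main result is the following.

\begin{thm}\label{main}
Let $f:(\RR^n,0)\to(\RR^n,0)$ be a homeomorphism. If $f$ is blow-analytic and $f\inv$ is Lipschitz, then $f$ is Lipschitz and $f\inv$ is blow-analytic.
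\end{thm}

For $f$ with semialgebraic graph this is Theorem 1.1 of Fukui, Kurdyka and Parusi\'nski \cite{FKPar}, with the roles of $f$ and $f\inv$ exchanged. The general case was conjectured in \cite[\S1.2]{FKPar}. The proof also gives a global statement.

\begin{cor}\label{maincor}
{\rm (i)} The bi-Lipschitz blow-analytic germs $(\RR^n,0)\to(\RR^n,0)$ form a group.

{\rm (ii)} Let $f:M\to N$ be a homeomorphism of compact real analytic manifolds. If $f$ is blow-analytic and $f\inv$ is Lipschitz, then $f$ is Lipschitz and $f\inv$ becomes analytic on a single tower over $N$.
\end{cor}

Theorem \ref{main} is the case $G(x,u)=f(u)-x$ of an implicit function theorem.

\begin{thm}\label{implicit}
Let $G:(\RR^n\times\RR^m,0)\to(\RR^m,0)$ be blow-analytic, and suppose that for some $c>0$
\begin{equation}\label{lower}
|G(x,u)-G(x,u')|\ge c\,|u-u'|
\end{equation}
near the origin. Then $G$ is Lipschitz in $u$, uniformly in $x$, and the zero set of $G$ is the graph of a blow-analytic germ $(\RR^n,0)\to(\RR^m,0)$.
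\end{thm}

No Lipschitz condition in $x$ is imposed. Most of the paper is devoted to the next theorem, which is the form suited to induction.

\begin{thm}\label{global}
Let $P$ be a compact real analytic manifold, $h:P\to\RR^m$ a continuous map, and $Y\subset P\times\RR^m$ an open neighborhood of its graph. Let $G:Y\to\RR^l$ be blow-analytic, with $G(p,h(p))=0$ for all $p$. Suppose that for some $L\ge1$ and all $(p,u),(p,u')\in Y$
\begin{equation}\label{bilip}
L\inv|u-u'|\le|G(p,u)-G(p,u')|\le L|u-u'|.
\end{equation}
Then $h$ is blow-analytic.
\end{thm}

\subsection{Local and global blowings-up}
Blow-analytic maps go back to Kuo \cite{Kuo}. They are continuous, subanalytic and \emph{arc-analytic}, that is, analytic along every analytic arc. In the other direction, Bierstone and Milman \cite{BM90} showed that a semialgebraic arc-analytic map is blow-analytic. For a subanalytic one, \cite{BM90} and \cite{Par} provide only \emph{local} blowings-up, where one passes to an open covering before each step; see \cite{KP} for a discussion of the difference.

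Fukui, Kurdyka and Paunescu \cite{FKPau} proved that a subanalytic, bi-Lipschitz, arc-analytic homeomorphism has an arc-analytic inverse. Paunescu \cite{Pau} proved an implicit function theorem for locally blow-analytic functions, and Fukui, Kuo and Paunescu \cite{FKuP} obtained an inverse function theorem by toric modifications. The theorem of \cite{FKPar} was extended to singular real algebraic sets by Campesato \cite{Cam} and by Campesato, Fukui, Kurdyka and Parusi\'nski \cite{CFKP}, still for semialgebraic maps.

In \cite{FKPar} semialgebraicity is used twice. It makes the virtual Poincar\'e polynomial available, which yields the Lipschitz bound. It also turns the arc-analyticity of the inverse into blow-analyticity. The second point is the harder one to replace, since the centers of a tower over the target have to be constructed. To our knowledge Theorem \ref{main} is new even when $f$ is assumed to be bi-Lipschitz.

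\subsection{Outline of the proof}
In Section \ref{sec:lip} we obtain the Lipschitz bound by adapting the homological argument of Borel \cite{Borel} and Kurdyka \cite{Kur} on injective endomorphisms. Section \ref{sec:towers} contains preliminaries on towers. In Section \ref{sec:approx} we show that the map $h$ of Theorem \ref{global} can be approximated, to any order along any divisor of any tower, by maps that are analytic on towers. In Section \ref{sec:proof} these approximations and Tougeron's implicit function theorem are used to carry the centers that resolve $G$, one at a time, down to $P$.

\subsection{Further questions}
We use the metric hypothesis throughout, and we do not address the conjectures of \cite{FKPar} in which only the Jacobian determinant is bounded. It would be interesting to have a version of Theorem \ref{main} for singular analytic sets with the inner metric, in the spirit of \cite{CFKP}.

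\section{The Lipschitz bound.}\label{sec:lip}

From now on \emph{subanalytic} means globally subanalytic, that is, definable in the o-minimal structure $\RR_{\mathrm{an}}$. Germs are represented on small balls. Curve selection, cell decomposition, triangulation and the {\L}ojasiewicz inequality are used freely, see \cite{BM88}, \cite{DM}. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$.

\begin{prop}\label{lip}
Let $G:(\RR^n\times\RR^m,0)\to(\RR^m,0)$ be continuous, subanalytic and arc-analytic. If $G$ satisfies \eqref{lower}, then $|G(x,u)-G(x,u')|\lesssim|u-u'|$ near the origin.
\end{prop}

Call a germ $\delta:(\RR,0)\to\RR^m$ \emph{oddly ramified} if $\delta(\tau^q)$ is analytic for some odd $q$. Call a map oddly ramified if its composition with every analytic arc is so. A continuous subanalytic germ $\delta$ has Puiseux expansions $\sum a^\pm_r|\tau|^r$ for $\pm\tau\ge0$. It is oddly ramified exactly when $a_r^\pm=0$ for all $r$ with even reduced denominator, and $a_r^-=(-1)^pa_r^+$ for $r=p/q$ with $q$ odd. In particular, if $\delta$ agrees to arbitrarily high order with oddly ramified germs, then it is oddly ramified.

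We shall use the Puiseux theorem with parameters \cite{Paw}: if $\varphi(z,r)$ is bounded and subanalytic on $W\times(0,\varepsilon)$, with $W$ open and nonempty, then for some $q$ and some ball $W'\subset W$ the map $\varphi(z,\tau^q)$, $\tau>0$, extends analytically to a neighborhood of $W'\times\{0\}$.

\begin{lem}\label{borel}
Let $g:\RR^m\to\RR^m$ be continuous, subanalytic, oddly ramified and surjective. Suppose that $g$ is the locally uniform limit, as $s\to0^+$, of continuous injective maps $g_s$ defined on balls that exhaust $\RR^m$. Then $g$ is injective.
\end{lem}

\begin{proof}
Let $v$ be an isolated point of $g\inv(u)$ and let $D$ be a small open ball around $v$. For small $s$ the set $g_s(\partial D)$ misses a fixed ball around $u$, which contains $g_s(v)$. By invariance of domain $u\in g_s(D)$. As $g_s$ is injective, a fiber of $g$ has at most one isolated point.

Let $B$ be the closure of the set of points with infinite fiber. We must show that $B=\emptyset$. Suppose not, and put $A=g\inv(B)$ and $a=\dim A$. Then $a>\dim B$, and $g$ induces a continuous bijection, hence a homeomorphism,
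\begin{equation}\label{complements}
\RR^m\setminus A\to\RR^m\setminus B.
\end{equation}

Triangulate $A$. We claim that each $(a-1)$-simplex $T$ is a face of an even number of $a$-simplices. Near a generic point of $T$ choose analytic coordinates $(z,y)$ with $T=\{y=0\}$. For a suitable ball $W$, the set $A\cap\{z\in W,\ 0<|y|<\varepsilon\}$ is a disjoint union of \emph{sheets}, one for each adjacent $a$-simplex. Each sheet is parametrized homeomorphically by $z$ and $r=|y|$. Put $r=\tau^q$ and shrink $W$, so that the parametrization of a given sheet becomes an analytic map
$$
\varphi(z,\tau)=(z,y(z,\tau)),\qquad |y(z,\tau)|^2=\tau^{2q},
$$
with $q$ minimal. The map $\varphi$ is also injective on $\{\tau<0\}$.

Apply the Puiseux theorem with parameters to $g\circ\varphi$ on both sides of $\tau=0$. Since $g$ is oddly ramified, after shrinking $W$ the map $g(\varphi(z,\tau^{q'}))$ is analytic for some odd $q'$. For $\tau>0$ it takes values in $B$, so its rank is less than $a$ everywhere. Hence a dense subset of $\varphi(\{\tau<0\})$ lies on infinite fibers of $g$. Therefore $\varphi(\{\tau<0\})$ is contained in $A$, and is again a sheet. This defines an involution on the set of sheets. For a fixed sheet $y$ would be even in $\tau$, contrary to the minimality of $q$. The claim follows.

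Thus the $a$-simplices form a cycle and $H_a(A)\ne0$, where $H$ is Borel--Moore homology with coefficients in $\ZZ/2$. If $a=m$ then $A=\RR^m$, which is impossible because $g$ is onto and $\dim B<m$. If $a<m$ we have an exact sequence
$$
0\to H_{a+1}(\RR^m)\to H_{a+1}(\RR^m\setminus A)\to H_a(A)\to0,
$$
whereas $H_{a+1}(\RR^m\setminus B)\simeq H_{a+1}(\RR^m)$ because $\dim B<a$. This contradicts \eqref{complements}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
By invariance of domain $F(x,u)=(x,G(x,u))$ is a germ of homeomorphism. Write $F\inv(x,v)=(x,H(x,v))$. Then $H$ is Lipschitz in $v$ with constant $1/c$.

The map $F\inv$ is oddly ramified. Indeed, for an analytic arc $\gamma$ take the least $q$ such that $F\inv(\gamma(\tau^q))$, $\tau\ge0$, extends to an analytic arc $\delta$. By arc-analyticity $F(\delta(\tau))=\gamma(\tau^q)$ for all small $\tau$. If $q$ were even, $\delta$ would be even, and $q$ would not be minimal.

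We prove by induction on $k\ge1$ that, for analytic arcs $x(s)$, $u(s)$, $u'(s)$ vanishing at $s=0$,
\begin{equation}\label{contact}
u-u'=O(s^k)\quad\Longrightarrow\quad G(x,u)-G(x,u')=O(s^k).
\end{equation}
For $k=1$ this follows from arc-analyticity. Assume it for $k$, fix $x(s)$ and $u(s)$, and put $\gamma(s)=G(x(s),u(s))$. For $s>0$ let
$$
g_s(v)=s^{-k}\bigl(H(x(s),\gamma(s)+s^kv)-u(s)\bigr).
$$
These maps are injective and uniformly Lipschitz, they vanish at $0$, and they form a subanalytic family. So they converge, as $s\to0^+$, to a subanalytic Lipschitz map $g:\RR^m\to\RR^m$. On each ball $|g_s-g|\lesssim s^\alpha$ for some $\alpha>0$.

For an analytic arc $v(\tau)$, the bounded germ $g_{\tau^{2N}}(v(\tau))$ extends to an oddly ramified germ, and it differs from $g(v(\tau))$ by $O(|\tau|^{2N\alpha})$. As $N$ is arbitrary, $g$ is oddly ramified. For $b\in\RR^m$, the arc
$$
v(s)=s^{-k}\bigl(G(x(s),u(s)+s^kb)-\gamma(s)\bigr)
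$$
is analytic by \eqref{contact}, and $g_s(v(s))=b$. So $g(v(0))=b$, and $g$ is surjective. By Lemma \ref{borel} it is injective.

Now let $u'-u=O(s^{k+1})$. The arc $v(s)=s^{-k}(G(x(s),u'(s))-\gamma(s))$ is analytic, and $g(v(0))=0=g(0)$. Hence $v(0)=0$, which is \eqref{contact} for $k+1$.

If the proposition failed, curve selection would give analytic arcs through the origin along which $|G(x,u)-G(x,u')|/|u-u'|\to\infty$. This contradicts \eqref{contact}.
\end{proof}

\section{Towers of blowings-up.}\label{sec:towers}

\subsection{Lifting of maps}
We regard real analytic manifolds as closed submanifolds of Euclidean spaces \cite{Gr}. By Cartan's Theorems A and B \cite{Car}, coherent sheaves on them are generated by global sections, and analytic functions extend from closed submanifolds.

For a tower $\sigma:X'\to X$ let $E(\sigma)\subset X$ be the union of the images of its centers. This set is closed and nowhere dense, and $\sigma$ is an isomorphism over its complement. Centers of codimension one are allowed. The principalization theorem \cite{Hir}, \cite[Theorem 1.10]{BM97} is used in the following form. \emph{Let $\cI$ be a coherent ideal with nowhere dense zero set. Over any relatively compact open set there is a tower $\sigma$ on which $\cI$ becomes invertible, with zero set a finite union of closed nonsingular hypersurfaces.} Adding these hypersurfaces as centers, we may assume that $E(\sigma)$ contains the zero set of $\cI$.

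Applied to an ideal $(a,b)$, the theorem turns a quotient $a/b$ into an analytic map to $\PP^1$. This map is an analytic function on every open set where the quotient is bounded.

If $C\subset X$ is a closed submanifold and $C'\to C$ is a tower, we can blow up the same centers in $X$. We call the result $X'\to X$ the \emph{induced tower}. It contains $C'$ as a closed submanifold, and the preimage of $C$ is the union of $C'$ and the preimages of the centers.

\begin{lem}\label{lift}
Let $\sigma:X'\to X$ be a tower and $\varphi:V\to X$ an analytic map. Over any relatively compact open subset of $V$ there are a tower $\pi$ and an analytic map $\varphi'$ with $\sigma\circ\varphi'=\varphi\circ\pi$. Consequently, a composition of blow-analytic maps is blow-analytic on relatively compact open sets.
\end{lem}

\begin{proof}
It suffices to treat one blowing-up, with center $C$, and connected $V$. If $\varphi(V)\not\subset C$, principalize the pull-back of the ideal of $C$. If $\varphi(V)\subset C$, choose a nonzero analytic section of the pull-back of the normal bundle of $C$, and principalize the ideal of its components. The section then defines an analytic map to the projectivized normal bundle, which is $\sigma\inv(C)$.
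\end{proof}

\subsection{Functions on towers}
Let $P$ be compact and connected. A statement holds \emph{generically} on $P$ if it holds outside a nowhere dense subanalytic set. Let $\cB=\cB(P)$ be the set of generically defined functions on $P$ that become analytic on some tower over $P$. Equalities and inequalities involving such functions are always meant generically.

By Lemma \ref{lift}, finitely many elements of $\cB$ are analytic on a common tower. So $\cB$ is an integral domain, and it does not change if $P$ is replaced by a tower over $P$. Let $\cK$ be its field of fractions. By principalization, $\cB$ consists of the bounded elements of $\cK$. A continuous function on $P$ is blow-analytic if and only if it belongs to $\cB$. To pass from $\cK$ to $\cB$ we use the truncations
\begin{equation}\label{trunc}
\Theta_k(v)=\frac{v}{1+|v|^{2k}},\qquad|\Theta_k(v)|\le1,\qquad|\Theta_k(v)-v|\le|v|^{2k+1},
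\end{equation}
where $v$ is a vector and $k\ge1$.

The next lemma says that a function which is Lipschitz in some of the variables can be made continuous by blowing up only the others.

\begin{lem}\label{cont}
Let $U\subset\RR^m$ be an open ball, $H$ a blow-analytic map from a neighborhood of $P\times\overline U$ to $\RR^l$, and $\rho$ a nonzero analytic function on $P$. Suppose that the maps $G_p=H(p,\cdot)/\rho(p)$, for $\rho(p)\neq0$, are uniformly bounded and uniformly Lipschitz on $\overline U$. Then there is a tower $P'\to P$ such that $H/\rho$ extends to a continuous map on $P'\times\overline U$. The extension is blow-analytic on $P'\times U$.
\end{lem}

\begin{proof}
Let $\cF$ be the closure of $\{G_p\}$ in the uniform norm. It is compact. The Hausdorff limits of a bounded subanalytic family of compact sets form a subanalytic family \cite{LS}. Applied to the graphs, this shows that $\cF$ is a subanalytic family $(g_a)_{a\in A}$.

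Every $g\in\cF$ is analytic on segments in $U$. Indeed, by curve selection $g=\lim_{s\to0^+}G_{p(s)}$ for an analytic arc $p(s)$. Let $u(\tau)$ parametrize a segment. By Lemma \ref{lift} and principalization, the bounded map $G_{p(s)}(u(\tau))$ becomes analytic, near any point $(0,\tau_0)$, after finitely many blowings-up of points. The strict transform of the line $s=0$ is isomorphic to that line. So $g(u(\tau))$ agrees near $\tau_0$ with an analytic map outside a finite set, and hence everywhere by continuity.

It follows that two distinct members of $\cF$ agree only on a set of dimension less than $m$. We now count dimensions as in Sontag \cite{Son}. Let $k>2\dim A$. The set of $(a,b,u_1,\dots,u_k)\in A^2\times U^k$ such that $g_a\neq g_b$ and $g_a(u_j)=g_b(u_j)$ for all $j$ has dimension at most $2\dim A+k(m-1)<km$. So for some $u_1,\dots,u_k$ the evaluation $g\mapsto(g(u_j))_j$ is injective on $\cF$. It is then a homeomorphism onto its image.

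The maps $p\mapsto G_p(u_j)$ belong to $\cB^l$. On a tower $P'$ where they are all analytic, $p\mapsto G_p$ therefore extends to a continuous map $P'\to\cF$. The last assertion follows from Lemma \ref{lift} and principalization, since the quotient $H/\rho$ is bounded.
\end{proof}

\subsection{Tougeron's lemma}
We need the following form of the implicit function theorem of \cite{Tou}.

\begin{lem}\label{toug}
Let $\Psi:\RR^N\to\RR^N$ be analytic, $J=\det d\Psi$, and let $B$ be a closed ball. There are $\varepsilon>0$ and a map $\zeta(z,\eta)$, analytic near $B\times\{|\eta|\le\varepsilon\}$, such that $\zeta(z,0)=0$ and
$$
\Psi\bigl(z+J(z)\zeta(z,\eta)\bigr)=\Psi(z)+J(z)^2\eta .
$$
The Taylor polynomials $\zeta_k$ of $\zeta$ in $\eta$ satisfy $|\zeta-\zeta_k|\lesssim(|\eta|/\varepsilon)^{k+1}$, uniformly in $k$. For $z\in B$, the map $\Psi$ is injective on the ball with center $z$ and radius $\varepsilon|J(z)|$.
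\end{lem}

\begin{proof}
Write $\Psi(z+Jv)=\Psi(z)+J\,d\Psi(z)v+J^2R(z,v)$, where $J=J(z)$ and $R$ is analytic and $O(|v|^2)$. Substitute $v=S\omega$, where $S$ is the adjugate matrix of $d\Psi(z)$. The equation to be solved becomes $\omega+R(z,S\omega)=\eta$, and the analytic implicit function theorem applies. After decreasing $\varepsilon$, the bound on $\zeta-\zeta_k$ follows from Cauchy's estimates, and the last assertion from $|d\Psi(z)\inv|\lesssim|J(z)|\inv$.
\end{proof}

\section{Approximate solutions and valuations.}\label{sec:approx}

We begin the proof of Theorem \ref{global}, by induction on $n=\dim P$. The case $n=0$ is trivial. In this section and in \S\ref{thinsets} we assume that \emph{the theorem holds in dimensions less than $n$, for all $m$ and $l$}. We may also assume that $P$ is connected. The graph of $h$ is the zero set of $G$, so $h$ is subanalytic, and hence H\"older continuous. The aim of this section is the following.

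\begin{prop}\label{approx}
For every nonzero $t\in\cK$ there is $\chi\in\cB^m$ with $|\chi-h|\le|t|$.
\end{prop}

We may suppose that $h\notin\cB^m$. Fix $r>0$ such that $Y$ contains the set $\{|u-h(p)|\le4L^2r\}$. Call $\chi\in\cB^m$ \emph{admissible} if $\sup|\chi-h|<r$. By the Weierstrass theorem there are admissible maps uniformly as close to $h$ as we wish. For admissible $\chi$, the map $G_\chi(p)=G(p,\chi(p))$ is a nonzero element of $\cB^l$, and
\begin{equation}\label{error}
L\inv|\chi-h|\le|G_\chi|\le L|\chi-h|.
\end{equation}

\subsection{Improving an approximation}
The inductive hypothesis is used only in the next lemma.

\begin{lem}\label{improve}
Let $\chi$ be admissible and let $t\in\cB$ be nonzero. There are $\alpha>0$ and finitely many $\chi_i\in\cB^m$ such that
$$
|\chi_i-h|\le3L^2|\chi-h|,\qquad\min_i|\chi_i-h|\lesssim|t|^\alpha|\chi-h|.
$$
\end{lem}

\begin{proof}
Passing to a tower, we may assume that $\chi$, $t$ and the column vector $g=G_\chi$ are analytic on $P$. We rescale the equation around $\chi$. The new unknown $u$ is an $m\times l$ matrix, with the Euclidean norm. For $g(p)\ne0$ and $|u|<3L$ put
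$$
G'(p,u)=\Bigl(\frac{G(p,\chi+ug)\,g^T}{|g|^2},\ u-\frac{u\,gg^T}{|g|^2}\Bigr),\qquad
h'=\frac{(h-\chi)\,g^T}{|g|^2}.
$$
Then $h=\chi+h'g$, $|h'|\le L$ and $G'(p,h'(p))=0$. Since
$$
|u|^2=\frac{|ug|^2}{|g|^2}+\Bigl|u-\frac{u\,gg^T}{|g|^2}\Bigr|^2,
$$
the map $G'$ satisfies \eqref{bilip} with the same $L$. In particular it is bounded. Apply Lemma \ref{cont} with $\rho=|g|^2$ and $U=\{|u|<2L\}$. After passing to a further tower, $G'$ is continuous and blow-analytic on $P\times U$, and it still satisfies \eqref{bilip}. Every limit value of $h'$ at a point $p$ is a zero of $G'(p,\cdot)$, and there is at most one such zero. So $h'$ extends continuously to $P$.

We claim the following. \emph{If $V$ is a closed submanifold of a tower over $P$ and $\dim V<n$, then there are finitely many matrices $u_i$ with entries in $\cB$ such that $|u_i|\le2L$ and $\min_i|u_i-h'|$ tends to $0$ on approaching $V$.}

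We argue by induction on $\dim V$. By Lemma \ref{lift} the pull-back of $G'$ to $V\times U$ is blow-analytic near the graph of $h'|_V$. By Theorem \ref{global} for $V$, the map $h'|_V$ becomes analytic on a tower $V'\to V$. Extend it from $V'$ to an analytic map $u_0$ on the induced tower. Let $\psi\ge0$ be an analytic function with zero set $V'$. Dividing $u_0$ by $1+K\psi$, with $K$ large, we get $|u_0|\le2L$. This takes care of $V'$. The rest of the preimage of $V$ lies over centers of dimension less than $\dim V$, for which the claim is known. The claim follows.

On a suitable tower $\{t=0\}$ is a finite union of closed nonsingular hypersurfaces. Apply the claim to each of them, and pass to a tower on which all the resulting $u_i$ are analytic. There $\min_i|u_i-h'|$ is continuous and subanalytic, and vanishes on $\{t=0\}$. By the {\L}ojasiewicz inequality it is $\lesssim|t|^\alpha$ for some $\alpha>0$. Put $\chi_i=\chi+u_ig$. Then $\chi_i-h=(u_i-h')g$, and \eqref{error} gives both estimates.
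\end{proof}

The exponent $\alpha$ depends on $\chi$, so Proposition \ref{approx} does not follow by iteration. We shall show instead that, if it fails, then at a suitable nonstandard point there is a best approximation. Lemma \ref{improve} will rule this out.

\subsection{Bad points}
Let $\cR$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\RR_{\mathrm{an}}$. Subanalytic sets and functions are always defined over $\RR$, and we use the same letters for their extensions to $\cR$. Saturation implies that a family of subanalytic sets with the finite intersection property has a common point over $\cR$. We use three known facts.

\begin{enumerate}
\item[(a)] A subfield of $\cR$ that contains $\RR$, and is closed under restricted analytic functions and roots of positive elements, is closed under all subanalytic functions \cite[Corollary 2.15]{DMM}. Here a restricted analytic function is one that is analytic near a cube $[-1,1]^k$ and is set equal to $0$ outside the cube.
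\item[(b)] Let $O\supset\RR$ be a convex subring of $\cR$. Every elementary substructure of $\cR$ contained in $O$ is contained in an elementary substructure $\cR'\subset O$ which maps isomorphically onto the residue field of $O$ \cite[Theorem 2.12]{DL}. The hypothesis of $T$-convexity made there holds because $\RR_{\mathrm{an}}$ is polynomially bounded.
\item[(c)] Let $F$ be complete for a real valuation $w$ of residue characteristic $0$. By Ostrowski's theorem the degree of a finite extension of $F$ is the product of its ramification index and its residue degree \cite[\S3.3]{EP}. Hence the extension has a basis $(e_i)$, containing $1$, which is \emph{orthogonal}: $w(\sum a_ie_i)=\min w(a_ie_i)$ for $a_i\in F$.
\end{enumerate}

A point $x\in P(\cR)$ is \emph{generic} if it lies in no nowhere dense subanalytic subset of $P$. Such a point lifts uniquely to every tower, and evaluation at $x$ embeds $\cK$ in $\cR$. We denote the image by $\cK(x)$.

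Fix a nonzero $t\in\cB$ with $0\le t\le1$. Call $x$ \emph{bad} if it is generic and
$$
|G_\chi(x)|>\kappa\,t(x)\quad\text{for all admissible $\chi$ and all real $\kappa\in(0,1)$}.
$$
For bad $x$, the element $t(x)$ is a positive infinitesimal. For $a\in\cR$, or $a\in\cR^k$, we then put
$$
w(a)=w_x(a)=\sup\{q\in\mathbf Q:\ |a|\le t(x)^q\}\in[-\infty,\infty].
$$
The set $O=\{w>-\infty\}$ is a convex subring of $\cR$ with maximal ideal $\{w=\infty\}$, and $w$ induces a real valuation on its residue field.

\begin{lem}\label{coeff}
If bad points exist, then there are a bad point $x$ and an elementary substructure $\kk$ of $\cR$ with the following properties.
\begin{enumerate}
\item[(i)] $w=0$ on $\kk\setminus\{0\}$.
\item[(ii)] For every $\varphi\in\cB$ there is $a\in\kk$ such that $w(\varphi(x)-a)>0$ and $\sup\{w(b-a):b\in\cK(x)\}=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $c\in\cB^d$ is \emph{free} at a bad point $x$ if $\dist(c(x),A)^j>t(x)$ for all $j\ge1$ and all nonempty compact nowhere dense subanalytic sets $A\subset\RR^d$. Equivalently, $w(\dist(c(x),A))=0$ for all such $A$. This is automatic for $d=0$ and impossible for $d>n$. Choose a bad point $x$ and $c$ free at $x$, with $d$ as large as possible.

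Let $\kk$ be the set of values at $c(x)$ of subanalytic functions on $\RR^d$. By definable choice it is an elementary substructure. Let $\psi$ be such a function. On a large ball, outside a compact nowhere dense subanalytic set $A$, it is continuous and locally of constant sign. Where it is nonzero, $|\psi|$ and $|\psi|\inv$ are $\lesssim\dist(\cdot,A)^{-j}$ for some $j$. This gives (i).

Let $\varphi\in\cB$. By maximality of $d$, the tuple $(c,\varphi)$ is free at no bad point. By saturation there are finitely many admissible $\chi_i$, a real $\kappa\in(0,1)$, an integer $j$, and a compact nowhere dense subanalytic set $A\subset\RR^{d+1}$, such that generically on $P$
\begin{equation}\label{fragment}
\min_i|G_{\chi_i}|>\kappa t\quad\Longrightarrow\quad\dist((c,\varphi),A)^j\le t .
\end{equation}
Take a tower $P'\subset\RR^N$ on which $c$, $\varphi$, $t$ and the functions $|G_{\chi_i}|^2/(|G_{\chi_i}|^2+t^2)$ are analytic, and $\{t=0\}$ is a finite union of closed nonsingular hypersurfaces. Regard $x$ as a point of $P'(\cR)$, with standard part $x_0\in P'$. The left side of \eqref{fragment} defines an open set $\Omega\subset P'$. It contains $x_0$, because $x$ satisfies the same inequalities with a larger $\kappa$. By continuity,
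\begin{equation}\label{intoA}
(c,\varphi)\bigl(\Omega\cap\{t=0\}\bigr)\subset A.
\end{equation}

Since $w(t(x))=1$, the {\L}ojasiewicz inequality gives one of these hypersurfaces, say $D$, and a point $x'\in D(\cR)$ with $w(x-x')>0$. Extend $c$ and $\varphi$ analytically to $\RR^N$. Choose an analytic map $\psi:\RR^N\to\RR^{N-n+1}$ that vanishes on $D$ and is a submersion at $x_0$. The critical values of $c|_D$ form a compact nowhere dense set, and $c$ is free at $x$. So, by the {\L}ojasiewicz inequality, $d(\psi,c)$ is onto at $x'$ and one of its maximal minors has $w=0$ there. The same then holds at $x$. Complete $(\psi,c)$ by coordinate functions to a map $\Psi:\RR^N\to\RR^N$ whose Jacobian $J$ satisfies $w(J(x))=0$.

With the notation of Lemma \ref{toug}, put
$$
\eta=-J(x)^{-2}(\psi(x),0)\in\cK(x)^N,\qquad y=x+J(x)\zeta(x,\eta).
$$
Then $w(\eta)>0$, $w(y-x)>0$, $\psi(y)=0$ and $c(y)=c(x)$. Thus $y\in(D\cap\Omega)(\cR)$, and \eqref{intoA} gives $(c(x),\varphi(y))\in A$. The fiber of $A$ over $c(x)$ is finite, since $c$ is free at $x$. Hence $a=\varphi(y)$ belongs to $\kk$. Clearly $w(\varphi(x)-a)>0$. Finally, $a$ is the value at $(x,\eta)$ of an analytic function. Its Taylor polynomials in $\eta$ have values in $\cK(x)$, and they approximate $a$ to arbitrarily high order. This proves (ii).
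\end{proof}

\begin{lem}\label{best}
For $x$ as in Lemma \ref{coeff}, the supremum of $w(\chi(x)-h(x))$ over $\chi\in\cK^m$ is infinite or attained.
\end{lem}

\begin{proof}
By (b) we identify the residue field of $O$ with an elementary substructure $\cR'\supset\kk$. Let $K\subset\cR'$ be the image of $\cK(x)\cap O$, and let $\bar x\in P(\cR')$ be the image of $x$. As $h$ is H\"older, the image of $h(x)$ is $h(\bar x)$. Closures and distances will refer to the real valuation $w$ on $\cR'$. We must show that each coordinate of $h(\bar x)$ lies in $\overline K$ or has a nearest point in $K$.

Put $\kk_0=\kk\cap\overline K$. A nonzero $\varphi\in\cK$ is the quotient of the elements $\varphi/(1+\varphi^2)$ and $1/(1+\varphi^2)$ of $\cB$, and both have $w=0$ at $x$ if $\varphi$ has. So by Lemma \ref{coeff} the field $\kk_0$ maps isomorphically onto the residue field of $(\overline K,w)$. Choose a basis $(e_i)$ of $\kk$ over $\kk_0$ containing $1$. By Lemma \ref{coeff}(i) the residues of the $e_i$ are linearly independent over the residue field of $\overline K$. Hence
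\begin{equation}\label{orth}
w\Bigl(\sum a_ie_i\Bigr)=\min w(a_i)\qquad\text{for }a_i\in\overline K.
\end{equation}
It follows that every nonzero element of the ring $\overline K[\kk]$ has the form $ab(1+\epsilon)$, with $a\in\overline K$, $b\in\kk$, $\epsilon\in\overline K[\kk]$ and $w(\epsilon)>0$. So the closure $F_0$ of this ring is a field, with residue field $\kk$. Let $F_1$ be the real closure of $F_0$ in $\cR'$, and let $F=\overline{F_1}$. Since $\kk$ is real closed, the residue field of $F$ is still $\kk$.

The field $F$ is closed under roots of positive elements, by continuity. It is also closed under each restricted analytic function $\psi$. Indeed, a point of the unit cube with coordinates in $F$ can be written as $b+\epsilon$, where $b$ is a point of the cube with coordinates in $\kk$ and $w(\epsilon)>0$. By Taylor's formula $\psi(b+\epsilon)$ is a limit of polynomials in $\epsilon$, whose coefficients $\partial^\beta\psi(b)/\beta!$ lie in $\kk$. By (a) we conclude that $h(\bar x)\in F^m$.

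Let $z\in F\setminus\overline K$. Choose $z'\in F_1$ whose distance to $z$ is less than the distance from $z$ to $K$. Then $w(z-a)=w(z'-a)$ for all $a\in K$, so we may assume that $z\in F_1$. Pass to the completions $\widehat K\subset\widehat F_0$, inside the completion of $\cR'$. By (c) and \eqref{orth}, taking the coefficient of $1$ gives $\widehat K$-linear projections
$$
\widehat F_0(z)\to\widehat F_0\to\widehat K
$$
that do not decrease $w$. Let $\Pi$ be their composition. For $a\in\widehat K$ we have $z-\Pi z=(z-a)-\Pi(z-a)$, so $w(z-\Pi z)\ge w(z-a)$. Any element of $K$ close enough to $\Pi z$ is therefore a nearest point to $z$.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}
We first show that for $t$ as above there is no bad point. Otherwise take $x$ as in Lemma \ref{coeff}. By Lemma \ref{best} there is $\chi\in\cK^m$ such that $w(\chi(x)-h(x))$ is either greater than $1$ or as large as possible.

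We may take $\chi$ admissible. Indeed, apply Lemma \ref{improve} to an admissible map at uniform distance less than $r/(3L^2)$ from $h$. It gives an admissible $\chi_0$ with $w(\chi_0(x)-h(x))>0$. Then $w(\chi(x)-\chi_0(x))>0$. For small real $\varepsilon>0$ the map
$$
\chi'=\chi_0+\varepsilon\,\Theta_k\bigl((\chi-\chi_0)/\varepsilon\bigr)
$$
is admissible. By \eqref{trunc}, $w(\chi'(x)-\chi(x))>1$ for large $k$. So we can replace $\chi$ by $\chi'$.

Since $x$ is bad, \eqref{error} gives $w(\chi(x)-h(x))\le1$. So this value is finite and maximal. But Lemma \ref{improve} increases it by at least $\alpha$, a contradiction.

By saturation there are therefore admissible $\chi_1,\dots,\chi_s$ such that the functions $\rho_i=|G_{\chi_i}|$ satisfy $\min\rho_i\le t$. Choose $k\ge1$ with $s\le4^k$ and put
$$
\chi=\frac{\sum\rho_i^{-2k}\chi_i}{\sum\rho_i^{-2k}}\in\cB^m .
$$
By \eqref{error} and H\"older's inequality,
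$$
|\chi-h|\le L\,\frac{\sum\rho_i^{1-2k}}{\sum\rho_i^{-2k}}\le L\,s^{1/(2k)}\min\rho_i\le2Lt .
$$
For an arbitrary nonzero $t\in\cK$, apply this to $t^2/(2L(1+t^2))$. \qed

\section{Proofs of the theorems.}\label{sec:proof}

\subsection{Proof of Theorem \ref{global}}\label{thinsets}
Let $P\subset\RR^{N_0}$. Call $A\subset P$ \emph{thin} if there is a nonzero $t\in\cK$ with $|t|\le\dist(\cdot,A)$. The distance to the empty set is taken to be $1$. Replacing $t$ by $t^2/(2+2t^2)$, we may assume that $t\in\cB$ and $0\le t\le1/2$. Subsets and finite unions of thin sets are thin, and $P$ is not thin.

Let $Z$ be the graph of $h$. For a tower $\sigma:Y'\to Y$ and $S\subset Y'$ put
$$
[S]=\{p\in P:\ (p,h(p))\in\sigma(S)\}.
$$
Call $\sigma$ \emph{good} if $[\sigma\inv(E(\sigma))]$ is thin. These notions are not affected when $Y$ is shrunk around $Z$.

\begin{lem}\label{descent}
Let $\sigma:Y'\to Y$ be a good tower, and let $C\subset Y'$ be a compact connected submanifold with $\sigma(C)\subset Z$. Suppose that $[\varphi\inv(0)]$ is thin for every nonzero analytic function $\varphi$ on $C$. Then $[C]$ is thin or $h$ is blow-analytic.
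\end{lem}

\begin{proof}
Let $e:C\to P$ be the composition of $\sigma$ with the projection, so that $[C]=e(C)$. We may assume that $\sigma(C)\not\subset E(\sigma)$. Then $e$ is injective on a nonempty open subset of $C$, so it is an immersion at some point. Let $d=\dim C$. Embed $Y'$ in $\RR^N$ and extend $e$ to an analytic map $\RR^N\to\RR^{N_0}$. Choose a linear map $\lambda:\RR^{N_0}\to\RR^d$ and an analytic map $\psi:\RR^N\to\RR^{N-d}$ vanishing on $C$, such that the Jacobian $J$ of
$$
\Psi=(\psi,\lambda\circ e)
$$
is not identically zero on $C$. By hypothesis the set
$$
A=[\sigma\inv(E(\sigma))]\cup[C\cap J\inv(0)]
$$
is thin. Fix a nonzero $t\in\cB$ with $0\le t\le\min(1/2,\dist(\cdot,A))$. Since $t\le1/2$, constants can be absorbed into powers of $t$.

Let $Q$ be a compact subanalytic neighborhood of $\sigma\inv(Z)$ in $Y'$. Let $B\subset\RR^N$ be a closed ball containing all points at distance at most $1$ from $Q$. Take $\varepsilon$ and $\zeta$ from Lemma \ref{toug}. We shall choose positive integers $a,b,M,M_1,M_2$ in this order, each large with respect to the preceding ones.

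\smallskip
\emph{Step 1. A retraction of a tube around $e(C)$.}
Put
$$
\delta(p)=\dist(p,e(C)),\qquad T=\{p\in P:\ \delta(p)\le t(p)^M\}.
$$
All statements about points of $T$ are meant generically. For $p\in T$ write $t=t(p)$, and choose $c\in C$ with $|p-e(c)|=\delta(p)$. For $M\ge2$ we have $\dist(e(c),A)\ge t/2$. The {\L}ojasiewicz inequality on $C$ gives $a$, independent of $M$, with
\begin{equation}\label{loj}
|J(c)|\ge t^a,\qquad\dist(\sigma(c),E(\sigma))\ge t^a .
\end{equation}
Since $\psi$ vanishes on $C$, the Jacobian of $\lambda\circ e|_C$ at $c$ is in absolute value at least a constant multiple of $|J(c)|$. Apply Lemma \ref{toug}, whose proof is local, to $\lambda\circ e|_C$ in finitely many charts. For $a$ and $M$ large we obtain a point $y=y(p)\in C$ with
\begin{equation}\label{retr}
\Psi(y)=(0,\lambda p),\qquad|y-c|\le t^{-2a}\delta(p).
\end{equation}

For $z\in B$ with $J(z)\neq0$ put
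$$
\eta(p,z)=J(z)^{-2}\bigl((0,\lambda p)-\Psi(z)\bigr).
$$
Let $b$ be large and $M>b+2a$. If $p\in T$ and $|z-y|\le t^b$, then $|J(z)|\ge t^{a+1}$, so $|\eta(p,z)|\lesssim t^{-2a-2}|z-y|$. Hence
\begin{equation}\label{newton}
|\eta(p,z)|\le\varepsilon\,t^{1-b}|z-y|\le\varepsilon t,\qquad y=z+J(z)\,\zeta(z,\eta(p,z)).
\end{equation}
The last equality holds because its two sides have the same image under $\Psi$, and both lie within $\varepsilon|J(c)|$ of $c$.

\smallskip
\emph{Step 2. Approximation of the retraction.}
By Proposition \ref{approx} there is $\chi\in\cB^m$ with $|\chi-h|\le t^M$. For $M$ large, Lemma \ref{lift} gives $z_0\in\cB^N$, with values in $Q$, such that $\sigma(z_0(p))=(p,\chi(p))$. The tower $\sigma$ is injective over the complement of $E(\sigma)$. So the {\L}ojasiewicz inequality gives $\alpha>0$ with
$$
|q-q'|\,\dist(\sigma(q),E(\sigma))\lesssim|\sigma(q)-\sigma(q')|^\alpha,\qquad q,q'\in Q.
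$$
Take $q=c$ and $q'=z_0(p)$, and recall that $\sigma(c)=(e(c),h(e(c)))$ and that $h$ is H\"older. Together with \eqref{loj} and \eqref{retr}, this shows that $|z_0-y|\le t^b$ on $T$ when $M$ is large. Fix such an $M$.

If $T$ is nowhere dense, then $t^M\le\delta$ and $e(C)$ is thin. Assume that $T$ has interior points. Then $J(z_0)$ is a nonzero element of $\cB$, and
$$
v_k=J(z_0)\,\zeta_k(z_0,\eta(p,z_0))\in\cK^N .
$$
By \eqref{newton} and Lemma \ref{toug}, $|z_0+v_k-y|\lesssim t^{k+1}$ on $T$, uniformly in $k$. In particular $|v_k|\le t$ on $T$ for large $k$. By \eqref{trunc}, for any given $M_2$ and for $k$ large, the map $z=z_0+\Theta_k(v_k)$ belongs to $\cB^N$, takes values in $B$, and satisfies
\begin{equation}\label{close}
|z-y|\le t^{M_2}\quad\text{on }T.
\end{equation}

\smallskip
\emph{Step 3. A coherent ideal.}
Let $\xi$ be an analytic map on $\RR^N$ whose components generate the ideal of $C$ at every point of $B$. For $p\in P$ and $q\in B$ we have $\delta(p)\lesssim|p-e(q)|+|\xi(q)|$. So we can fix $M_1\ge M$ such that
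\begin{equation}\label{inT}
|p-e(q)|^2+|\xi(q)|^2\le t(p)^{2M_1},\ \ q\in B\quad\Longrightarrow\quad p\in T.
\end{equation}
Take $M_2\ge M_1+b$ and $z$ as in \eqref{close}. Put
$$
\mu=\frac{|p-e(z)|^2+|\xi(z)|^2}{t^{2M_1}}\in\cK,\qquad
\theta=\frac{p-e(y)}{t^{M_1}}\quad\text{on }T.
$$
Since $\xi(y)=0$, for $M_2$ large \eqref{close} gives
\begin{equation}\label{margin}
\mu\le2|\theta|^2+\tfrac12\quad\text{on }T.
\end{equation}

Take a tower $P'\to P$ on which $t$ and $z$ are analytic, and on which $\mu$ and the components of $t^{-M_1}(p-e(z))$ and of $t^{-M_1}\eta(p,z)$ are analytic maps to $\PP^1$. Let $\Omega\subset P'$ be the open set where $\mu$ is finite and less than $1$. By \eqref{inT} its generic points lie over $T$. On $\Omega$ the map $t^{-M_1}(p-e(z))$ is bounded, and so is $t^{-M_1}\eta(p,z)$, by \eqref{newton} and \eqref{close}. Hence both are analytic there. Since $\zeta(z,0)=0$, formula \eqref{newton} shows that $y$ extends analytically to $\Omega$ and that $y-z$ is divisible by $t^{M_1}$. Therefore $\theta$ extends analytically to $\Omega$.

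By continuity \eqref{margin} holds on all of $\Omega$. So the zero set of $\theta$ lies in the compact subset $\{\mu\le1/2\}$ of $\Omega$. The ideal generated by $|\theta|^2$ on $\Omega$ thus extends, by the unit ideal, to a coherent ideal $\cI$ on the connected manifold $P'$.

If $\cI=0$, then $\Omega=P'$ and $e(y(p))=p$. As $y$ takes values in $C$, we get $\sigma(y(p))=(p,h(p))$. So $h$ is analytic on $P'$.

Otherwise $\cI$ has a nonzero global section $g\in\cB$. On the compact set $\{\mu\le3/4\}$ we have $|g|\lesssim|\theta|$. On the rest of $T$ we have $|\theta|^2\ge1/8$ by \eqref{margin}. Hence, by \eqref{retr},
$$
|g|\lesssim|\theta|\lesssim t^{-M_1-2a}\,\delta\quad\text{on }T.
$$
Outside $T$ we have $t^M\le\delta$. So $|g|\,t^{M_1+2a}\lesssim\delta$ on $P$, and $e(C)$ is thin.
\end{proof}

Suppose now that $h$ is not blow-analytic. We prove the following by induction on $d$.

\smallskip
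\emph{If $\sigma:Y'\to Y$ is a good tower over any neighborhood $Y$ of $Z$, and $C\subset Y'$ is a closed submanifold of dimension at most $d$, then $[C]$ is thin.}

\smallskip
The statement is trivial for $d=-1$. Assume it for $d-1$. Then a good tower stays good when we blow up a center of dimension less than $d$. Hence, for $C$ of dimension $d$, the tower induced by any tower over $C$ is good. After shrinking $Y$, this has two consequences. First, by principalization, $[\varphi\inv(0)]$ is thin for every analytic function $\varphi$ on $C$ with nowhere dense zero set. Second, by Lemma \ref{lift}, we may replace $C$ by a tower over it and assume that $G\circ\sigma$ is analytic on $C$.

Only finitely many components of $C$ meet the compact set $\sigma\inv(Z)$, so we may assume that $C$ is connected. The zero set of the analytic function $\varphi=|G\circ\sigma|^2$ on $C$ is $C\cap\sigma\inv(Z)$. If $\varphi\neq0$, then $[C]=[\varphi\inv(0)]$ is thin. If $\varphi=0$, then $\sigma(C)\subset Z$, the manifold $C$ is compact, and $[C]$ is thin by Lemma \ref{descent}. This completes the induction on $d$.

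Taking for $\sigma$ the identity and $C=Y$, we find that $P$ is thin. This contradiction proves Theorem \ref{global}. \qed

\subsection{Proof of Theorems \ref{implicit} and \ref{main}}
Let $G$ be as in Theorem \ref{implicit}. By Proposition \ref{lip} it satisfies \eqref{bilip} near the origin. Its zero set is the graph of the continuous germ $h(x)=H(x,0)$, with $H$ as in the proof of that proposition. Let $P=(\RR/2\pi\ZZ)^n$ and
$$
s(p)=\varepsilon(\sin p_1,\dots,\sin p_n),
$$
with $\varepsilon>0$ small. By Lemma \ref{lift} the map $G(s(p),u)$ is blow-analytic near the graph of $h\circ s$. By Theorem \ref{global}, $h\circ s$ is blow-analytic on $P$. Since $s$ is a local analytic isomorphism at $0$, the germ $h$ is blow-analytic. This proves Theorem \ref{implicit}.

For Theorem \ref{main} take $G(x,u)=f(u)-x$. Condition \eqref{lower} says that $f\inv$ is Lipschitz, and the zero set of $G$ is the graph of $f\inv$. \qed

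\subsection{Proof of Corollary \ref{maincor}}
Part (i) follows from Theorem \ref{main} and Lemma \ref{lift}. In (ii), the map $f$ is locally Lipschitz by Theorem \ref{main}, hence Lipschitz. Embed $M$ in $\RR^m$ and $N$ in a Euclidean space. Let $\rho:U\to M$ be the analytic retraction of a small tubular neighborhood. The map
$$
G(p,u)=\bigl(f(\rho(u))-p,\ u-\rho(u)\bigr),\qquad(p,u)\in N\times U,
$$
is blow-analytic, satisfies \eqref{bilip}, and vanishes on the graph of $f\inv$. So Theorem \ref{global} applies with $P=N$. \qed

\end{document}
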